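# A short proof of Lipschitz stability for piecewise constant Lamé parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beretta, Francini and Vessella proved that Lamé parameters which are constant on the cells of a known partition depend Lipschitz continuously on the local Dirichlet-to-Neumann map, with a constant depending only on the a priori data. We give a short, self-contained and constructive proof. It uses no Green's matrix, no two-phase fundamental solution, no regularity theory at interfaces and no stability theorem for the Cauchy problem. It also applies to merely Lipschitz interfaces, where earlier proofs required flat or $C^{1,\alpha}$ portions.

## 1. The theorem

Fix $L\ge1$, $A>0$, $N\in\mathbb N$, $\alpha_0\in(0,1)$ and $\beta_0\in(0,2)$. We take the length $r_0$, by which the norms in [BFV] are normalised, as the unit of length.

A bounded connected open set $D\subset\mathbb R^3$ is *$L$-Lipschitz* if every $P\in\partial D$ has a *chart*. This means orthonormal coordinates centred at $P$ and an $L$-Lipschitz function $\psi:\mathbb R^2\to\mathbb R$, with $\psi(0)=0$, such that
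$$D\cap B(0,1)=\{x_3>\psi(x')\}\cap B(0,1).$$

**Geometry.** Let $\Omega$ be a bounded Lipschitz domain with $|\Omega|\le A$, and let $\Sigma\subset\partial\Omega$ be relatively open. Let $\overline\Omega=\bigcup_{j=1}^N\overline{D_j}$, where the *cells* $D_j$ are disjoint $L$-Lipschitz domains. Put $D_0=\mathbb R^3\setminus\overline\Omega$. We assume:

**(G)** For each $j\ge1$ there are indices $j_1,\dots,j_M=j$ in $\{1,\dots,N\}$ and points $P_k\in\partial D_{j_k}$ such that, with $j_0=0$,
$$B(P_1,\tfrac13)\cap\partial\Omega\subset\Sigma,\qquad B(P_k,\tfrac13)\setminus\overline{D_{j_k}}\subset D_{j_{k-1}}\quad(1\le k\le M).$$

Assumption (A1) of [BFV] implies (G). It requires in addition that the interfaces be flat in these balls.

**Coefficients.** Write $\widehat\nabla u=\frac12(\nabla u+\nabla u^T)$. An isotropic tensor acts on symmetric matrices by $\mathbb C\xi=\lambda(\operatorname{tr}\xi)I+2\mu\xi$, and we put $|\mathbb C|=\max\{|\lambda|,|\mu|\}$. It is *admissible* if $\lambda,\mu$ are constant on each cell and
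$$\alpha_0\le\mu\le\alpha_0^{-1},\qquad \lambda\le\alpha_0^{-1},\qquad 2\mu+3\lambda\ge\beta_0 .$$

**Data.** For $\phi,\phi'\in H^{1/2}(\partial\Omega)$ supported in $\Sigma$, set
$$\langle\Lambda_{\mathbb C}\phi,\phi'\rangle=\int_\Omega\mathbb C\widehat\nabla u:\widehat\nabla v .$$
Here $u,v\in H^1(\Omega)$ have traces $\phi,\phi'$, and $\operatorname{div}(\mathbb C\widehat\nabla u)=0$ in $\Omega$. We write $\|\cdot\|_\star$ for the norm of bilinear forms on these boundary data.

**Theorem.** *There is $K\ge1$, depending only on $L,A,\alpha_0,\beta_0$, with the following property. Let $F(x)=\exp(Kx^K)$ and let $F^{\circ N}$ be its $N$-th iterate. If (G) holds, then all admissible $\mathbb C^1,\mathbb C^2$ satisfy*
$$\|\mathbb C^1-\mathbb C^2\|_\infty\le K\,F^{\circ N}(1)\,\|\Lambda_{\mathbb C^1}-\Lambda_{\mathbb C^2}\|_\star .$$

This contains the main theorem of [BFV], including the uniformity of the constant over all geometries and its bound by iterated exponentials.

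### Earlier work

The model for such results is the theorem of Alessandrini and Vessella [AV] on conductivities.

The proof in [BFV] builds Green's matrices from Rongved's explicit two-phase fundamental solution. It crosses interfaces using regularity for transmission problems, analytic extension and stability for the Cauchy problem. It runs one induction for the forward map and a second for its derivative. A time-harmonic version is in [BHFVZ].

The most direct earlier proof we know is that of Beretta, Francini, Morassi, Rosset and Vessella [BFMRV]. It has one induction and allows $C^{1,\alpha}$ interfaces. It still needs Green's matrices, Rongved's formula and Cauchy stability, together with asymptotics of the fundamental solution at a curved interface.

Softer methods have given different statements. The monotonicity argument of [EHMR] requires ordered pairs of tensors and Lipschitz continuous $\mu$. Cârstea [C] deduces non-effective Hölder stability on a fixed partition from a uniqueness theorem. Rüland and Sincich [RS] treat the Schrödinger equation with flat interfaces by combining a boundary stability theorem with quantitative Runge approximation. Their constant has the same form as ours.

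### What is new

We work with a single bounded operator, the normalised difference of the two solution operators. Every interface is handled by one cutoff argument (Lemma 1): up to a small error, a jump in the coefficients is a body force on the side already reached. Both the recovery of the coefficients and the unique continuation then become constant-coefficient problems. To our knowledge, the extension to Lipschitz interfaces is also new.

From [AV] we keep the enlarged domain, the cell-by-cell induction and the division by the size of the unknown difference. Probing a boundary with a nearby singularity goes back to [A2]. Finding $\mu$ first, with divergence-free fields, is in the spirit of [I].

We use without proof only the Lax–Milgram and Plancherel theorems, basic Sobolev space facts (including the Poincaré and Korn inequalities in $H^1_0$), and the interior estimates and analyticity of biharmonic functions.

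**Conventions.** Positive constants $C,c,a,b$ depend only on $L,A,\alpha_0,\beta_0$. Norms with no domain indicated are over $\mathbb R^3$. Elements of $L^2(X)$ and $H^1_0(X)$ are extended by zero.

We give $H^{1/2}(\partial\Omega)$ the quotient norm from $H^1(\Omega)$. The Gagliardo norm works equally well. The choice enters only in (4), through the trace inequality for traces supported in $\overline{B(P_1,1/4)}$. Its constant is uniform, because $\partial\Omega$ is an $L$-Lipschitz graph in $B(P_1,1/3)$ and has area at most $\sum_j|\partial D_j|\le C$.

## 2. The operator $T$

Assume $E=\|\mathbb C^1-\mathbb C^2\|_\infty>0$, and put $\varepsilon=\|\Lambda_{\mathbb C^1}-\Lambda_{\mathbb C^2}\|_\star$. Extend both tensors to $D_0$ by $\lambda=0$, $\mu=1$. Let
$$\mathbb H=(\mathbb C^1-\mathbb C^2)/E .$$

Choose a chain as in (G) ending at a cell where $|\mathbb H|=1$. Delete any loops and relabel it $D_0,D_1,\dots,D_M$, so that $M\le N$. If $\mathbb H_k$ is the value of $\mathbb H$ on $D_k$, then $\mathbb H_0=0$ and $|\mathbb H_M|=1$. Put
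$$B_k=B(P_k,\tfrac14),\qquad B_k^-=B_k\setminus\overline{D_k}\subset D_{k-1},\qquad \Omega_0=\Omega\cup B_1 .$$
Then $D_k\cup B_k\subset\Omega_0$ for $1\le k\le M$.

Let $\mathcal L_i=-\operatorname{div}(\mathbb C^i\widehat\nabla\,\cdot\,):H^1\to H^{-1}$. By the Korn and Poincaré inequalities, $\mathcal L_i$ is coercive on $V=H^1_0(\Omega_0)$. The constant is uniform because $|\Omega_0|\le A+1$. Lax–Milgram gives symmetric solution operators $G_i:H^{-1}\to V$, of norm at most $C$, defined by
$$\langle\mathcal L_iG_if,v\rangle=\langle f,v\rangle\qquad(v\in V).$$

Set
$$T=(G_2-G_1)/E .$$
Test the equation for $G_1f$ with $G_2g$, test the equation for $G_2g$ with $G_1f$, and subtract. This gives
$$\langle f,Tg\rangle=\int\mathbb H\,\widehat\nabla G_1f:\widehat\nabla G_2g. \tag{1}$$
So $T$ is symmetric and $\|T\|_{H^{-1}\to H^1}\le C$, however small $E$ is. Since $G_i\mathcal L_iu=u$ for $u\in V$, we also have, for $u,v\in V$,
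$$\langle\mathcal L_1u,Tg\rangle=\int\mathbb H\,\widehat\nabla u:\widehat\nabla G_2g, \tag{2}$$
$$\langle\mathcal L_1u,T\mathcal L_2v\rangle=\int\mathbb H\,\widehat\nabla u:\widehat\nabla v. \tag{3}$$

For measurable sets $X,Y$, let $\|T\|_{X,Y}$ be the supremum of $|\langle f,Tg\rangle|$ over the unit balls of $L^2(X)$ and $L^2(Y)$. It is symmetric in $X,Y$ and at most $C$. We shall follow the numbers
$$t_k=\|T\|_{B_k^-,B_k^-}.$$

The data control $t_1$. If $f,g\in L^2(B_1^-)$, then $G_1f$ and $G_2g$ solve the homogeneous systems in $\Omega$. Their traces are supported in $\partial\Omega\cap\overline{B_1}\subset\Sigma$. By the definition and symmetry of $\Lambda_{\mathbb C^i}$, formula (1) becomes Alessandrini's identity [A1]:
$$E\langle f,Tg\rangle=\langle(\Lambda_{\mathbb C^1}-\Lambda_{\mathbb C^2})G_1f,G_2g\rangle .$$
Hence
$$t_1\le C\varepsilon/E. \tag{4}$$

We will show that if $t_k$ and $\mathbb H_{k-1}$ are small, then so are $\mathbb H_k$ and $t_{k+1}$. Since $|\mathbb H_M|=1$, the ratio $\varepsilon/E$ cannot be small.

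## 3. A jump is almost a body force

In Sections 3–5 we fix $k$ and write
$$D=D_k,\qquad B=B_k,\qquad B^-=B_k^-,\qquad W=D\cup B.$$
We use a chart of $D$ at $P_k=0$. Let $\mathcal M_i$ be the constant-coefficient Lamé operator that agrees with $\mathcal L_i$ in $D$.

Put $\rho=1/(2L)$. The function $x_3-\psi(x')$ is $2L$-Lipschitz, so
$$\operatorname{dist}(x,\operatorname{graph}\psi)\ge\rho\,|x_3-\psi(x')|. \tag{5}$$
Let $S_h=\{|x_3-\psi(x')|\le h\}$. Applying $\sup|v|^2\le\int_{\mathbb R}(|v|^2+|v'|^2)$ on vertical lines, and then duality, gives
$$\|w\|_{L^2(S_h)}\le\sqrt{2h}\,\|w\|_{H^1},\qquad \|1_{S_h}f\|_{H^{-1}}\le\sqrt{2h}\,\|f\|_{L^2}. \tag{6}$$

**Lemma 1.** *For $u\in C_c^\infty(W)$ and $0<\tau\le1$ we can write $\mathcal L_iu=\mathcal M_iu+f+\eta$, where $f\in L^2(B^-)$ and*
$$\|f\|_{L^2}\le C\tau^{-1}\|u\|_{H^2},\qquad \|\eta\|_{H^{-1}}\le C\tau\|u\|_{H^2}.$$

*Proof.* Up to a null set, $W=D\cup B^-$. Hence
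$$\mathcal L_iu-\mathcal M_iu=\operatorname{div}(1_{B^-}\Phi),\qquad \Phi=\big(\mathbb C^i|_{D_k}-\mathbb C^i|_{D_{k-1}}\big)\widehat\nabla u .$$
Let $\zeta=\min\{1,\tau^{-2}(\psi(x')-x_3)\}$ on $B^-$, and let $\zeta=0$ on $W\setminus B^-$. This function is locally Lipschitz in $W$, with $|\nabla\zeta|\le C\tau^{-2}$. Take
$$f=\operatorname{div}(\zeta\Phi),\qquad \eta=\operatorname{div}\big((1_{B^-}-\zeta)\Phi\big).$$
Both $\nabla\zeta$ and $1_{B^-}-\zeta$ vanish outside $S_{\tau^2}$. By (6), $\|\Phi\|_{L^2(S_{\tau^2})}\le C\tau\|u\|_{H^2}$. The two bounds follow. ∎

## 4. Recovering the next cell

**Proposition 2.** $\ |\mathbb H_k|\le C\big(|\mathbb H_{k-1}|+t_k^{1/11}\big)$.

*Proof.* Fix $q\in C^\infty(\mathbb R^3)$, depending only on $L$, with $q(x)=1/|x|$ for $|x|\ge\rho$. Let $\lambda^i,\mu^i$ be the parameters of $\mathbb C^i$ in $D$. We use two pairs of fields $(U_1,U_2)$:
$$\text{(a)}\quad U_i=\nabla q,\qquad\qquad \text{(b)}\quad U_i=(\lambda^i+3\mu^i)\,q\,e_3-(\lambda^i+\mu^i)\,x_3\nabla q .$$
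For $|x|\ge\rho$, the field (a) is harmonic and divergence free. There the field (b), which is Kelvin's solution, satisfies
$$\operatorname{div}U_i=2\mu^i\partial_3q,\qquad \Delta U_i=-2(\lambda^i+\mu^i)\nabla\partial_3q .$$
Since $-\mathcal M_i=\mu^i\Delta+(\lambda^i+\mu^i)\nabla\operatorname{div}$, in both cases $\mathcal M_iU_i=0$ for $|x|\ge\rho$. In both cases also $|\nabla^jU_i|\le C(1+|x|)^{-1-j}$ for $j\le2$.

*Concentrating the fields.* Fix $\chi\in C_c^\infty(B)$ equal to $1$ on $B(0,\frac18)$. For $0<r\le\frac1{16}$ put
$$u_i(x)=\chi(x)\,r^{-1/2}\,U_i(e_3+x/r).$$
Then $|\nabla^ju_i|\le Cr^{1/2}(r+|x|)^{-1-j}$ for $j\le2$. Therefore $\|u_i\|_{H^1}\le C$ and $\|u_i\|_{H^2}\le C/r$.

By (5), $B(-re_3,\rho r)\subset B^-$. So $\mathcal M_iu_i$ vanishes in $D\cap B(0,\frac18)$, and it is $O(r^{1/2})$ in the rest of $D\cap B$. Apply Lemma 1 with $\tau=r^{3/2}$. Add $1_{B^-}\mathcal M_iu_i$ to $f$ and $1_D\mathcal M_iu_i$ to $\eta$. We obtain
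$$\mathcal L_iu_i=f_i+\eta_i,\qquad f_i\in L^2(B^-),\qquad \|f_i\|_{L^2}\le Cr^{-5/2},\qquad \|\eta_i\|_{H^{-1}}\le Cr^{1/2}.$$
In particular $\|f_i\|_{H^{-1}}\le\|\mathcal L_iu_i\|_{H^{-1}}+\|\eta_i\|_{H^{-1}}\le C$. Now (3) and the boundedness of $T$ give
$$\Big|\int\mathbb H\,\widehat\nabla u_1:\widehat\nabla u_2\Big|\le C\big(r^{-5}t_k+r^{1/2}\big).$$

In this integral, $B^-$ contributes at most $C|\mathbb H_{k-1}|$, and $D\setminus B(0,\frac18)$ contributes at most $Cr$. Let $X$ be the image of $D\cap B(0,\frac18)$ under $x\mapsto e_3+x/r$. Changing variables in the remaining part yields
$$\Big|\int_X\mathbb H_k\widehat\nabla U_1:\widehat\nabla U_2\Big|\le C\omega,\qquad \omega=|\mathbb H_{k-1}|+r^{-5}t_k+r^{1/2}. \tag{7}$$
By (5), $B(2e_3,\rho)\subset X\subset\{|x|\ge\rho\}$.

*Reading off the parameters.* Let $\lambda_*,\mu_*$ be the Lamé parameters of $\mathbb H_k$. For the pair (a), the integral in (7) equals
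$$2\mu_*\int_X|\nabla^2q|^2 .$$
As $X$ contains a fixed ball, $|\mu_*|\le C\omega$. For the pair (b), since $\|\nabla U_i\|_{L^2}\le C$, the integral equals
$$4\mu^1\mu^2\lambda_*\int_X(\partial_3q)^2+O(|\mu_*|).$$
Hence $|\lambda_*|\le C\omega$ too.

Finally take $r=c\,t_k^{2/11}$, which is at most $\frac1{16}$ for small $c$ because $t_k\le C$. If $t_k=0$, let $r\to0$. ∎

## 5. Crossing the cell

Put $D^h=\{x:\operatorname{dist}(x,\mathbb R^3\setminus D)\ge h\}$. We need the usual chain-of-balls estimate, and only for biharmonic functions. Its proof is included in the Appendix.

**Lemma 3.** *Let $\Delta^2z=0$ in $W$, $\|z\|_{L^2(W)}\le1$ and $\|z\|_{L^2(B^-)}\le\sigma$. Then*
$$\|z\|_{L^2(D^h)}\le Ch^{-3/2}\sigma^{h^a}\qquad(0<h\le\tfrac12).$$

**Proposition 4.** *Let $k<M$, $s>0$ and $t_k+|\mathbb H_{k-1}|+|\mathbb H_k|\le s$. Then, with $b=a+1$,*
$$t_{k+1}\le C\big(h^{1/2}+h^{-3}s^{h^{2b}}\big)\qquad(0<h\le\tfrac1{12}).$$

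*Proof.* We first show that, for every measurable $Y$ and every $\delta>0$,
$$\|T\|_{B^-,Y}+|\mathbb H_{k-1}|+|\mathbb H_k|\le\delta\quad\Longrightarrow\quad\|T\|_{D^h,Y}\le Ch^{-3/2}\delta^{h^b}. \tag{8}$$
Since $T$ is bounded, we may assume $\delta\le1$. Let $g$ be in the unit ball of $L^2(Y)$, and put $w=Tg$. Then $\|w\|_{H^1}\le C$ and $\|w\|_{L^2(B^-)}\le\delta$. By (2),
$$|\langle\mathcal L_1u,w\rangle|\le C\delta\|u\|_{H^1}\qquad(u\in C_c^\infty(W)).$$
Lemma 1 with $\tau=\delta^{1/2}$ now removes the interface:
$$|\langle\mathcal M_1u,w\rangle|\le C(\delta+\tau^{-1}\delta+\tau)\|u\|_{H^2}\le C\delta^{1/2}\|\mathcal M_1u\|_{L^2}. \tag{9}$$
The last step uses Plancherel's theorem and Poincaré's inequality. Indeed, the symbol $\mu^1|\xi|^2I+(\lambda^1+\mu^1)\xi\xi^T$ of $\mathcal M_1$ is at least $\alpha_0|\xi|^2I$.

Let $p$ be the orthogonal projection of $w|_W$ onto the closure of $\mathcal M_1C_c^\infty(W)$ in $L^2(W)$. By (9), $\|p\|_{L^2(W)}\le C\delta^{1/2}$. The remainder $z=w-p$ solves $\mathcal M_1z=0$ in all of $W$, in the sense of distributions. Taking the divergence gives $\Delta\operatorname{div}z=0$, and applying $\Delta$ then gives $\Delta^2z=0$. Moreover
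$$\|z\|_{L^2(W)}\le C,\qquad \|z\|_{L^2(B^-)}\le C\delta^{1/2}.$$
By Lemma 3,
$$\|w\|_{L^2(D^h)}\le Ch^{-3/2}\delta^{h^a/2}+C\delta^{1/2},$$
which proves (8).

We may assume $s\le1$. Apply (8) with $Y=B^-$ and $\delta=s$. By symmetry,
$$\|T\|_{B^-,D^h}\le Ch^{-3/2}s^{h^b}.$$
We can therefore apply (8) again, with $Y=D^h$ and $\delta=Ch^{-3/2}s^{h^b}$. This gives
$$\|T\|_{D^h,D^h}\le Ch^{-3}s^{h^{2b}}. \tag{10}$$

Now take the strip $S_{2Lh}$ in a chart of $D_{k+1}$ at $P_{k+1}$. If $x\in B_{k+1}^-\setminus S_{2Lh}$, then (5) and (G) give
$$B(x,h)\subset B(P_{k+1},\tfrac13)\setminus\overline{D_{k+1}}\subset D,$$
so $x\in D^h$. By (6), each unit vector of $L^2(B_{k+1}^-)$ thus differs from its restriction to $D^h$ by at most $Ch^{1/2}$ in $H^{-1}$. The boundedness of $T$ and (10) finish the proof. ∎

## 6. Proof of the theorem

Put $s_k=t_k+|\mathbb H_{k-1}|$ for $1\le k\le M$, and put $s_{M+1}=|\mathbb H_M|=1$.

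Suppose that $k\le M$ and $s_k\le\delta$, where $0<\delta\le1$. Proposition 2 gives $s_k+|\mathbb H_k|\le C\delta^{1/11}$. Together with Proposition 4 (not needed when $k=M$), this yields
$$s_{k+1}\le C\big(h^{1/2}+h^{-3}\delta^{h^{2b+1}}\big)\qquad(0<h\le\tfrac1{12}).$$

Given $x\ge1$, take $h=cx^{-2}$, with $c$ so small that the first term is at most $1/(2x)$. For $\delta=1/F(x)$, the second term is at most
$$Cx^6\exp\big(-cKx^{K-4b-2}\big).$$
If $K=K(L,A,\alpha_0,\beta_0)$ is large, this is less than $1/(2x)$ for all $x\ge1$. Consequently
$$s_{k+1}\ge1/x\quad\Longrightarrow\quad s_k\ge1/F(x).$$

Start from $s_{M+1}=1$ and apply this $M$ times. By (4),
$$\frac1{F^{\circ N}(1)}\le\frac1{F^{\circ M}(1)}\le s_1=t_1\le\frac{C\varepsilon}{E}.$$
Choosing also $K\ge C$, we obtain $E\le KF^{\circ N}(1)\,\varepsilon$. ∎

## Appendix. Proof of Lemma 3

The argument is standard; compare [ARRV]. We may assume $\sigma\le1$. Let $d$ and $d_W$ be the distances to the complements of $D$ and $W$, so that $d\le d_W$.

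**Paths.** We claim that any $x,y\in D^h$ are joined by a path $\gamma$ with
$$d\ge ch\ \text{ on }\gamma,\qquad \int_\gamma\frac{d\ell}{d}\le C\log\frac1h. \tag{11}$$
By (5), in a chart at any $P\in\partial D$,
$$d(x+te_3)\ge\rho t\qquad\text{for }x\in\overline D\cap B(P,\tfrac14),\quad 0\le t\le\tfrac14. \tag{12}$$

Put $\nu=\rho/8$, and suppose first that $|x-y|\le\nu$. If $d(x)\ge\frac18$, use the segment from $x$ to $y$. Otherwise $x,y\in B(P,\frac14)$ for some $P\in\partial D$, and we use the polygon
$$x,\quad x+\tfrac14e_3,\quad y+\tfrac14e_3,\quad y.$$
On its vertical sides $d\ge\max\{h-t,\rho t\}\ge c(h+t)$. On its middle side $d\ge\nu$. So (11) holds.

In general, put $h_0=\rho\nu/4$. By (12), every point of $D$ is within $\nu/4$ of $D^{h_0}$. Let $Z$ be a maximal $\nu/4$-separated subset of $D^{h_0}$. The balls of radius $h_0$ about its points are disjoint and lie in $D$, so $\#Z\le C$. The balls of radius $\nu/2$ about its points cover the connected set $D$. Hence we can pass from $x$ to $y$ through distinct points of $Z$, in steps of length at most $\nu$. Apply the first case to each step, with $\min\{h,h_0\}$ in place of $h$. This proves the claim.

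Now fix $x\in D^h$, and return to the chart at the centre of $B$. Put $x_0=-e_3/8$. By (5), $B(x_0,\rho/8)\subset B^-$ and $e_3/8\in D^{\rho/8}$. Follow the segment from $x_0$ to $e_3/8$, and then a path as above to $x$. The resulting path $\gamma$ satisfies (11) with $d_W$ in place of $d$.

**Three balls.** If $z$ is biharmonic in $B(y,R)$, then it is real analytic there and
$$|z(y)|+R|\nabla z(y)|\le CR^{-3/2}\|z\|_{L^2(B(y,R))}. \tag{13}$$
Applying the gradient bound $n$ times, with radius $R/n$, gives for unit vectors $e$
$$|\partial_e^nz(y)|\le n!\,(C_0/R)^n\sup_{B(y,R)}|z|. \tag{14}$$

Put $\kappa=\min\{\rho,1/(6C_0)\}$. For $y\in\gamma$, put $R_y=d_W(y)/2$. By (13), $|z|\le Q:=Ch^{-3/2}$ on every ball $B(y,R_y)$, and we take $Q\ge1$. Define
$$m(y)=Q^{-1}\sup_{B(y,\kappa R_y)}|z|.$$
Bound the Taylor series of $z$ along rays from $y$ by (14), once with radius $\kappa R_y$ and once with radius $R_y$. This gives
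$$Q^{-1}\sup_{B(y,3\kappa R_y)}|z|\le\sum_{n\ge0}\min\{(3C_0)^nm(y),\,2^{-n}\}\le C\,m(y)^\theta,$$
where $\theta\in(0,1)$ is fixed so that $(3C_0)^\theta2^{\theta-1}<1$.

If $y'\in\gamma$ and $|y'-y|\le\kappa R_y$, then $R_{y'}\le2R_y$. Hence $B(y',\kappa R_{y'})\subset B(y,3\kappa R_y)$, and
$$m(y')\le C\,m(y)^\theta. \tag{15}$$

**Iteration.** Move along $\gamma$ in steps of arc length $\kappa R_y$, where $y$ is the current point. Each full step contributes at least $\kappa/4$ to $\int_\gamma d\ell/d_W$. So we reach $x$ in $n\le C\log(1/h)$ steps, and $\theta^n\ge h^a$ for a suitable constant $a$.

Since $R_{x_0}=1/16$ and $\kappa\le\rho$, estimate (13) gives $m(x_0)\le C\sigma$. Iterating (15) gives $m(x)\le C\sigma^{\theta^n}$, with $C$ independent of $n$. Thus
$$|z(x)|\le Ch^{-3/2}\sigma^{h^a}\qquad(x\in D^h).$$
The lemma follows because $|D|\le A$. ∎
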